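\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ba}{\mathbf a}

\title[Positivity for valued quivers of nested type]{Positivity of Donaldson--Thomas Invariants for Valued Quivers of Nested Type}
\author{Claude}
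\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a valued quiver, whose vertices carry finite extensions of $\FF_q$. Unlike those of an ordinary quiver, its Donaldson--Thomas invariants can have negative coefficients. We show that positivity holds when the fields are totally ordered by inclusion, under a compatibility condition on the dimension vector which is automatic if only two fields occur. We prove this for generic stability conditions on an arbitrary valued quiver, and for symmetric valued quivers in divisible as well as indivisible dimension vectors, where we obtain a valued version of Efimov's theorem. The condition on the fields is sharp. As an application, we prove Kac's positivity conjecture for a class of valued quivers with loops.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ordinary quivers}

Let $Q$ be a quiver. Counting representations of $Q$ over $\FF_q$ produces polynomials in $q$, and three basic families of these lie in $\NN[q]$, where $\NN=\ZZ_{\geq0}$.
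\begin{itemize}
\item For a generic stability condition, the number of stable representations is a Poincar\'e polynomial of the moduli space \cite{Re,MR}.
\item If $Q$ is symmetric, its Donaldson--Thomas (DT) invariants are positive once suitably normalized. This conjecture of Kontsevich--Soibelman \cite{KS} was proved by Efimov \cite{Ef}.
\item The number of absolutely indecomposable representations is in $\NN[q]$. This conjecture of Kac \cite{Ka} was proved by Mozgovoy \cite{Mo} when every vertex has a loop, and by Hausel--Letellier--Rodriguez-Villegas \cite{HLV} in general.
\end{itemize}
Positivity of DT invariants is also the basis of the theorem of Davison--Mandel \cite{DM} on quantum theta functions of skew-symmetric cluster algebras.

In the symmetrizable setting, quivers are replaced by the valued quivers of Dlab--Ringel \cite{DR}. Betti numbers are then replaced by traces of Frobenius, and all three statements fail. The failure is familiar in cluster theory from Lee--Li--Rupel--Zelevinsky \cite{LLRZ} and Nakanishi \cite{Na}. For rank two cluster algebras, the former authors conjectured that positivity survives when one valuation divides the other, and Tang \cite{Ta} has recently proved this. We address the corresponding question for any number of vertices: \emph{for which valuations are the DT invariants positive?}

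\subsection{Stable Representations of Valued Quivers}

\begin{definition}
A \emph{valued quiver} consists of a finite set $I$, positive integers $d_i$ for $i\in I$, called \emph{valuations}, and integers $m_{ij}\geq0$ divisible by $d_i$ and by $d_j$. Loops and oriented cycles are allowed.

Given $q$, put $K_i=\FF_{q^{d_i}}$ and choose $K_i\otimes_{\FF_q}K_j$-modules $B_{ij}$ of dimension $m_{ij}$ over $\FF_q$. A \emph{representation} of dimension $\alpha\in\NN^I$ is a family of $K_i$-vector spaces $V_i$ of dimension $\alpha_i$, together with $K_j$-linear maps $V_i\otimes_{K_i}B_{ij}\to V_j$.
\end{definition}

We write
\[
m(\alpha,\beta)=\sum_{i,j}m_{ij}\alpha_i\beta_j,\qquad
\chi(\alpha,\beta)=\sum_id_i\alpha_i\beta_i-m(\alpha,\beta).
\]
For $\alpha\neq0$, let $D(\alpha)=\operatorname{lcm}\{d_i:\alpha_i>0\}$, and let $g(\alpha)$ be the greatest common divisor of $D(\alpha)$ and all the numbers $d_i\alpha_i$. If $\alpha$ is indivisible, then $g(\alpha)=\gcd_i(d_i\alpha_i)$.

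\begin{definition}
A set of positive integers is \emph{nested} if it is totally ordered by divisibility. A dimension vector $\alpha\neq0$ is \emph{nested} if the set
\[
\{g(\alpha)\}\cup\{d_i:\alpha_i>0\}
\]
is nested.
\end{definition}

If the valuations are nested, then every $\alpha$ with $g(\alpha)=1$ is nested. If there are only two valuations $d\mid d'$, then every $\alpha\neq0$ is nested.

A linear function $\theta:\ZZ^I\to\RR$ is \emph{generic for $\alpha$} if $\theta(\alpha)=0$ and $\theta(\beta)\neq0$ for $0<\beta<\alpha$. Such a function exists only for indivisible $\alpha$. A representation of dimension $\alpha$ is then \emph{stable} if $\theta$ is negative on all its non-zero proper subrepresentations. We define the DT invariant as a sum over isomorphism classes:
\[
n^\theta_\alpha(q)=\sum_{\substack{V\text{ stable}\\ \dim V=\alpha}}\frac{q^{g(\alpha)}-1}{|\Aut V|}.
\]
The endomorphisms of a stable $V$ form a field whose degree over $\FF_q$ divides each $d_i\alpha_i$. Thus $n^\theta_\alpha(q)$ is an integer, and for $g(\alpha)=1$ it is the number of stable representations.

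\begin{introtheorem}\label{thm:stable}
Let $Q$ be a valued quiver, let $\alpha$ be nested, and let $\theta$ be generic for $\alpha$. Then $n^\theta_\alpha(q)\in\NN[q]$.
\end{introtheorem}

\begin{example}\label{ex:andrews}
Take $(d_1,d_2)=(1,d)$, with $m_{12}=d$ the only non-zero entry. For $\alpha=(n,1)$ and $\theta=(1,-n)$, a stable representation is an $n$-dimensional $\FF_q$-subspace of $\FF_{q^d}$, up to scaling. Hence
\[
n^\theta_\alpha(q)=\frac{q^{\gcd(n,d)}-1}{q^d-1}\binom{d}{n}_q,
\]
whose positivity is a theorem of Andrews \cite{An}. For $d=5$, $\alpha=(3,2)$ and $\theta=(2,-3)$, the moduli space is a quintic del Pezzo surface of Picard rank one, and $n^\theta_\alpha=q^2+1$. So our polynomials need not be unimodal.
\end{example}

\begin{example}\label{ex:sharp}
Suppose neither of $d_1,d_2$ divides the other. Let $g$ and $L$ be their greatest common divisor and least common multiple. Take $m_{12}=L$ as the only non-zero entry, $\alpha=(1,1)$ and $\theta=(1,-1)$. Then
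\begin{equation}\label{eq:bad}
n^\theta_\alpha(q)=\frac{(q^g-1)(q^L-1)}{(q^{d_1}-1)(q^{d_2}-1)}=1-q^g+\cdots.
\end{equation}
For $(d_1,d_2)=(2,3)$ this is the polynomial $1-q+q^2$ underlying the counterexample in \cite{LLRZ}.
\end{example}

\subsection{Symmetric Valued Quivers}

Suppose now that $m_{ij}=m_{ji}$. Put
\[
h_\alpha(t)=\prod_{i\in I}\prod_{n=1}^{\alpha_i}\frac1{1-t^{nd_i}},\qquad
\epsilon(\alpha)=(-1)^{\sum_i(1+m_{ii}/d_i)\alpha_i}.
\]
The DT series $\Omega_\alpha(t)=\sum_jc_{\alpha,j}t^j\in\ZZ((t^{1/2}))$ are determined by the factorization
\begin{equation}\label{eq:DT}
\sum_{\alpha\in\NN^I}t^{\chi(\alpha,\alpha)/2}h_\alpha(t)\,X^\alpha
=\prod_{\alpha\neq0}\ \prod_{j\in\frac12\ZZ}\big(1-\epsilon(\alpha)t^jX^\alpha\big)^{-\epsilon(\alpha)c_{\alpha,j}}.
\end{equation}

\begin{introtheorem}\label{thm:sym}
Let $Q$ be a symmetric valued quiver. For every nested $\alpha$, divisible or not,
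\[
(1-t^{g(\alpha)})\,\Omega_\alpha(t)\in\NN[t^{\pm1/2}].
\]
\end{introtheorem}

When all $d_i=1$, this is Efimov's theorem. If we add $m_{21}=L$ to Example~\ref{ex:sharp}, then $(1-t^g)\Omega_{(1,1)}$ is, up to a power of $t$, the polynomial \eqref{eq:bad} evaluated at $t$. We therefore obtain the following classification.

\begin{corollary}\label{cor:iff}
For a set $\mathcal D$ of positive integers, the following are equivalent. In (ii) and (iii), $Q$ has valuations in $\mathcal D$, and $\alpha$ satisfies $g(\alpha)=\gcd\{d_i:\alpha_i>0\}$.
\begin{itemize}
\item[(i)] $\mathcal D$ is nested.
\item[(ii)] $n^\theta_\alpha\in\NN[q]$ for all such $Q$ and $\alpha$, and all generic $\theta$.
\item[(iii)] $(1-t^{g(\alpha)})\Omega_\alpha\in\NN[t^{\pm1/2}]$ for all such symmetric $Q$ and $\alpha$.
\end{itemize}
\end{corollary}

\subsection{Kac Polynomials}

Combining Theorem~\ref{thm:sym} with Hua's formula \cite{Hu}, as Mozgovoy did for ordinary quivers, gives the following.

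\begin{introtheorem}\label{thm:kac}
Let $Q$ be a valued quiver with nested valuations, and suppose that $\gcd_i(d_i\alpha_i)=1$. Assume that $m_{ii}>0$ whenever $\alpha_i\geq2$. Then the number of isomorphism classes of indecomposable representations of dimension $\alpha$ is given by a polynomial in $\NN[q]$.
\end{introtheorem}

Example~\ref{ex:sharp} with $(d_1,d_2)=(2,3)$ shows that the hypothesis on the valuations cannot be omitted.

\subsection{Cut Ideals and Systems of Parameters}

Andrews and Tang both carry out the essential division by means of unimodality. We use commutative algebra instead. Both kinds of DT invariant are expressed through the Hilbert series of a Cohen--Macaulay module, which depends on a tower of polynomials with indeterminate coefficients. The main step, Proposition~\ref{prop:hsop}, produces a system of parameters whose degrees are $g(\alpha)$ and the degrees of those coefficients. This is what allows us to multiply by $1-t^{g(\alpha)}$ without creating negative terms.

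Several ingredients have precedents. Haiman \cite[\S2.5]{Ha}, using an argument of Kraft, proved positivity of the coprime quotients in Example~\ref{ex:andrews} with an equivariant system of parameters. Our ideals are variants of those of Postnikov--Shapiro \cite{PS}, and we resolve them in the manner of \cite{BS,PS}. For ordinary symmetric quivers, Reineke--Rhoades--Tewari \cite{RRT} related Postnikov--Shapiro algebras to DT invariants.

\begin{remark}
Our results have two limitations. First, for non-symmetric $Q$ we treat only indivisible dimension vectors. A wall of a quantum scattering diagram involves all multiples of such a vector, so we do \emph{not} prove positivity of quantum theta functions for nested symmetrizers, and our results do not contain Tang's theorem. Second, with three or more valuations our proof requires $g(\alpha)$ to be comparable with each of them. We make no claim for the other dimension vectors.
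\end{remark}

The notation used in the proofs is collected in Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\caption{Notation.}\label{tab}
\begin{tabular}{lll}
\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Location}\\
\hline
$\delta_0\mid\cdots\mid\delta_r$, $k_l$&The chain of valuations and its ratios&\S\ref{sec:tower}\\
$f_l$, $a_{l,j}$, $R$&The tower, its coefficients, and their ring&\S\ref{sec:tower}\\
$E$, $W$, $P$&A colored set, its symmetry group, its polynomial ring&\S\ref{sec:tower}\\
$Z$&The locus where all points lie in one fiber of the tower&\S\ref{sec:tower}\\
$J\subset U$, $M$&The cut ideal and the module $P/JP$&\S\ref{sec:cut}\\
\hline
\end{tabular}
\end{table}

\section{Positivity Through Cut Ideals}

\subsection{A Tower of Polynomials}\label{sec:tower}

Fix a nested $\alpha$, and delete the vertices with $\alpha_i=0$. Write $g=g(\alpha)$ and $D=D(\alpha)$. List the distinct elements of $\{g\}\cup\{d_i\}$ as
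\[
\delta_0\mid\delta_1\mid\cdots\mid\delta_r=D,\qquad g=\delta_s,\qquad k_l=\delta_l/\delta_{l-1}\geq2.
\]
For $1\leq l\leq r$ let
\[
f_l(x)=x^{k_l}+a_{l,1}x^{k_l-1}+\cdots+a_{l,k_l-1}x,\qquad \deg a_{l,j}=j\delta_{l-1}.
\]
We call the indeterminates $a_{l,j}$ the \emph{coefficients of level $l$}. The degrees of all the coefficients are pairwise distinct. Let $R=\CC[a_{l,j}]$ and $\rho=\dim R$. For $l\leq l'$ put $F_{\delta_l,\delta_{l'}}=f_{l'}\circ\cdots\circ f_{l+1}$, which is the identity when $l=l'$.

Let $E$ be a set with a coloring $e\mapsto i(e)\in I$, having $\alpha_i$ elements of color $i$. Put $N=|E|$ and $d_e=d_{i(e)}$. The group $W=\prod_iS_{\alpha_i}$ acts on the graded ring
\[
P=R[x_e:e\in E],\qquad \deg x_e=d_e.
\]
A superscript $\sgn$ denotes the isotypic part for the sign character of $W$, and $\Hilb$ denotes the Hilbert series in $t$. Alternating polynomials are the products of symmetric polynomials with the Vandermonde determinant, so
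\begin{equation}\label{eq:sigma}
\frac{\Hilb(P^{\sgn})}{\Hilb(R)}=\sigma_\alpha(t):=t^{\sum_id_i\binom{\alpha_i}{2}}h_\alpha(t).
\end{equation}

Put $y_e=F_{d_e,D}(x_e)$ and $y=\frac1N\sum_ey_e$. Let $Z\subset\Spec P$ be the closed subset on which all the $y_e$ are equal. Since the $f_l$ are monic, $Z$ is finite over $\Spec R[y]$. In particular, it has codimension at least $N-1$.

Choose a total order on $I$ in which $i\leq j$ implies $d_i\mid d_j$. For $e\neq e'$ of colors $i,j$, define
\[
\ell_{ee'}=\begin{cases}x_{e'}-F_{d_i,d_j}(x_e)&i\leq j,\\ x_e-F_{d_j,d_i}(x_{e'})&i>j,\end{cases}
\qquad c_{ee'}=\ell_{ee'}^{\,m_{ij}/\max(d_i,d_j)}.
\]
Then $c_{ee'}$ is homogeneous of degree $m_{ij}$, and at any point of $\Spec P$,
\begin{equation}\label{eq:fiber}
c_{ee'}=0\quad\Longrightarrow\quad y_e=y_{e'}.
\end{equation}

\subsection{The Cut Ideal and its Resolution}\label{sec:cut}

Let $U$ be the polynomial ring over $\CC$ in variables $w_{ee'}$ of degree $m_{i(e)i(e')}$, one for each ordered pair $e\neq e'$ for which this degree is positive. We call this the \emph{directed case}. For symmetric $Q$ we also use the \emph{undirected case}, in which we identify $w_{e'e}=\pm w_{ee'}$. The sign is $(-1)^{m_{ii}/d_i}$ if $e$ and $e'$ both have color $i$, and is $+1$ otherwise. In either case, $w_{ee'}\mapsto c_{ee'}$ defines a graded $W$-equivariant homomorphism $U\to P$.

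For disjoint $S,T\subset E$, let $w(S,T)$ be the product of the variables $w_{ee'}$ with $e\in S$ and $e'\in T$. For an ordered partition $\pi=(E_1,\dots,E_p)$ of $E$, put
\[
w_\pi=\prod_{u<v}w(E_u,E_v).
\]
Fix a function $\theta:E\to\RR$ whose sum $\theta(S)$ over a subset $S$ vanishes exactly for $S=\emptyset$ and $S=E$. The \emph{cut ideal} and its associated module are
\[
J=\big(w(S,E\setminus S):\theta(S)>0\big)\subset U,\qquad M=P/JP.
\]
Call $\pi$ \emph{positive} if $\theta(E_1\cup\dots\cup E_u)>0$ for all $u<p$. Let
\[
C_{p-1}=\bigoplus_{\pi}w_\pi U,
\]
summed over the positive $\pi$ with $p$ blocks. Merging two adjacent blocks gives an inclusion of principal ideals. The alternating sum of these inclusions makes $C_\bullet$ a complex of free modules, of length at most $N-1$, with $C_0=U$.

We use the following standard form of the Harder--Narasimhan argument.

\begin{lemma}\label{lem:poset}
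Let $\theta$ be a real function on a finite lattice, satisfying
\[
\theta(A\vee B)+\theta(A\wedge B)=\theta(A)+\theta(B).
\]
Then the poset $\{A:\theta(A)>0\}$ is empty or contractible.
\end{lemma}

\begin{proof}
Let $A_0$ maximize $\theta$. Then $\theta(A\wedge A_0)\geq\theta(A)$, so $A\mapsto A\wedge A_0$ is an order-preserving self-map of the poset. The inequalities $A\geq A\wedge A_0\leq A_0$ give a homotopy from the identity to a constant map.
\end{proof}

\begin{proposition}\label{prop:CM}
The complex $C_\bullet$ resolves $U/J$, and $C_\bullet\otimes_UP$ resolves $M$. The module $M$ is supported on $Z$ and is free of finite rank over $R[y]$. In particular, it is zero or Cohen--Macaulay of dimension $\rho+1$.
\end{proposition}

\begin{proof}
Fix a monomial $\mu\in U$. The subsets $S$ for which $w(S,E\setminus S)$ divides $\mu$ are closed under union and intersection. Moreover, $w_\pi$ divides $\mu$ exactly when every $E_1\cup\dots\cup E_u$ is such a subset. Hence the part of $C_\bullet$ of multidegree $\mu$ is the augmented chain complex of the poset of such subsets with $\theta(S)>0$. This poset is empty exactly when $\mu\notin J$. The first claim follows from Lemma~\ref{lem:poset}.

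At a point outside $Z$, the set $E$ splits into two non-empty subsets on which the $y_e$ have no value in common. One of the two, say $S$, has $\theta(S)>0$. By \eqref{eq:fiber}, the image of $w(S,E\setminus S)$ is non-zero at this point. So the modules $\operatorname{Tor}^U_i(U/J,P)$, which are annihilated by $J$, are supported on $Z$.

Thus $C_\bullet\otimes_UP$ is a free complex of length at most $N-1$ whose homology is supported in codimension at least $N-1$. By the acyclicity lemma of Peskine--Szpiro \cite[Lemma 20.11]{Ei}, it is a resolution. If $M\neq0$, its projective dimension is at most $N-1$ and its codimension is at least $N-1$, so it is Cohen--Macaulay of dimension $\rho+1$. It is graded and finite over $R[y]$, and therefore free over $R[y]$.
\end{proof}

This proof applies unchanged, with the same tower, to any non-empty subset of $E$.

\subsection{An Invariant System of Parameters}

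\begin{proposition}\label{prop:hsop}
There are $\rho+1$ homogeneous elements of $P^W$, one of degree $g$ and one of degree $\deg a_{l,j}$ for each $(l,j)$, whose only common zero on $Z$ is the origin.
\end{proposition}

The coefficients $a_{l,j}$ themselves cannot in general be used here. Where they all vanish, the $x_e$ of a given color are proportional to roots of unity, and every invariant of degree $g$ may vanish as well.

We first record an expansion. Suppose $w=x^k+a_1x^{k-1}+\dots+a_{k-1}x$, and put $T=1/x$. Then $T=w^{-1/k}(1+\sum_ja_jT^j)^{1/k}$. For rational $\lambda$, Lagrange inversion \cite{Ge} gives an expansion at infinity
\begin{equation}\label{eq:lagrange}
x^\lambda=\sum_{\nu\in\NN^{k-1}}b_\nu\,a^\nu\,w^{(\lambda-n)/k},\qquad n=\sum_jj\nu_j,
\end{equation}
where $b_0=1$ and, for $\lambda\neq n$,
\[
b_\nu=\frac{\lambda}{\lambda-n}\binom{(n-\lambda)/k}{|\nu|}\frac{|\nu|!}{\prod_j\nu_j!}.
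\]
All we need from this formula is that
\begin{equation}\label{eq:nonzero}
b_\nu\neq0\qquad\text{if }\lambda\neq0\text{ and }(\lambda-n)/k\notin\ZZ.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:hsop}]
If $g=D$, take $y$ and the $a_{l,j}$. We may therefore assume $s<r$. Let $\mathcal S$ be the set of degrees of the coefficients. It contains $g=\deg a_{s+1,1}$, so the required list of degrees is $\mathcal S$ with $g$ taken twice. There are three steps:
\begin{itemize}
\item[(A)] reduction to a tower in which each coefficient is zero or transcendental,
\item[(B)] expansion of the power sums at $y=\infty$, and
\item[(C)] descending induction on the level.
\end{itemize}

\smallskip
\textbf{(A)} For $S\subset\mathcal S$, let $Z_S$ be the set of points $z\in Z\setminus\{0\}$ such that $S$ is exactly the set of degrees in $\mathcal S$ in which all invariants vanish at $z$. These locally closed sets partition $Z\setminus\{0\}$. The coefficients with degree in $S$ vanish on $Z_S$, so $\dim Z_S\leq\rho+1-|S|$. We will prove that
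\begin{equation}\label{eq:dim}
\dim Z_S\leq\rho-|S|\qquad\text{if }g\in S.
\end{equation}

This suffices, by a dimension count as in \cite{Ke}. Let $\mathcal V$ be the vector space of tuples of invariants with the required degrees. Vanishing at a point of $Z_S$ imposes one independent linear condition on $\mathcal V$ for each entry of the list which is not in $S$. By \eqref{eq:dim}, the number of these entries is at least $\dim Z_S$. Hence the set of pairs $(z,\varphi)\in(Z\setminus\{0\})\times\mathcal V$ with $\varphi(z)=0$ has dimension at most $\dim\mathcal V$. Its non-empty fibers over $\mathcal V$ are stable under $\CC^*$, so have positive dimension. The general fiber is therefore empty.

Suppose that \eqref{eq:dim} fails for some $S$ containing $g$. Call a coefficient \emph{active} if its degree is not in $S$. Then $Z_S$ dominates the affine space whose coordinates are $y$ and the active coefficients. Choose a geometric point $z$ of $Z_S$ over the generic point of that space. Let $\Gamma$ be the set of positive degrees of homogeneous invariants which do not vanish at $z$. Then $\Gamma$ is closed under addition and is disjoint from $S$. In particular,
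\begin{equation}\label{eq:active}
\text{every coefficient whose degree lies in $\Gamma$ is active.}
\end{equation}
We will reach a contradiction by showing that $g\in\Gamma$.

\smallskip
\textbf{(B)} Put $y=\tau^D$, and expand the coordinates of $z$ at $\tau=\infty$. If $e$ has color $i$, then
\[
x_e=\omega_e\tau^{d_i}\big(1+O(\tau^{-1})\big),\qquad \omega_e^{D/d_i}=1.
\]
For $n\in d_i\ZZ$ set
\[
\phi_i(n)=\sum_{i(e)=i}\omega_e^{n/d_i}.
\]
This depends only on $n$ modulo $D$. Call $(i,n)$ a \emph{frequency} if $\phi_i(n)\neq0$. By Galois conjugation, $(i,un)$ is then a frequency for every $u$ prime to $D$.

Let $\gamma$ be a positive multiple of $d_i$. Applying \eqref{eq:lagrange} successively to the factors of $F_{d_i,D}$ gives
\begin{equation}\label{eq:power}
\sum_{i(e)=i}x_e^{\gamma/d_i}=\sum_{\ba}b(\ba)\,\phi_i(\gamma-\deg\ba)\,\ba\,\tau^{\gamma-\deg\ba},
\end{equation}
where $\ba$ runs over the monomials in the active coefficients of those factors. To describe $b(\ba)$, let $\ba_l$ be the level $l$ part of $\ba$, and put
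\[
\gamma_l=\gamma-\sum_{l'\leq l}\deg\ba_{l'}.
\]
At level $l$ we apply \eqref{eq:lagrange} with $\lambda=\gamma_{l-1}/\delta_{l-1}$, and the resulting exponent is $\gamma_l/\delta_l$. So $b(\ba)$ is a product of one rational number for each level. The factor of level $l$ equals $1$ if $\ba_l=1$. By \eqref{eq:nonzero}, it is non-zero if $\gamma_{l-1}\neq0$ and $\delta_l\nmid\gamma_l$.

Consider the following statement.
\begin{itemize}
\item[$(*_l)$] The degrees of the active coefficients of level $>l$, together with $D$, generate the group $\delta_l\ZZ$.
\end{itemize}

\emph{Claim. Assume $(*_l)$. Let $(i,n)$ be a frequency with $d_i\mid\delta_l$, and with $\delta_{l+1}\nmid n$ if $l<r$. Then $\gcd(n,\delta_l)\in\Gamma$.}

Put $\gamma=\gcd(n,\delta_l)$, which is a multiple of $d_i$. Choose $u$ prime to $D$ with $un\equiv\gamma\pmod{\delta_l}$. Generators of a finite group also generate it as a monoid. So by $(*_l)$ there is a monomial $\ba$ in the active coefficients of level $>l$ such that
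\[
\gamma-\deg\ba\equiv un\pmod D.
\]
Then $\phi_i(\gamma-\deg\ba)\neq0$. We have $\gamma_l=\gamma\neq0$, and for every $l'>l$,
\[
\gamma_{l'}\equiv un\not\equiv0\pmod{\delta_{l+1}}.
\]
Hence $b(\ba)\neq0$. Distinct monomials in the active coefficients are linearly independent over $\CC$, so the invariant \eqref{eq:power} does not vanish at $z$. This proves the Claim.

\smallskip
\textbf{(C)} The statement $(*_r)$ is trivial. Assume $(*_l)$ for some $l>s$, and let $p$ be a prime dividing $k_l$. Let $h$ be the least power of $p$ which does not divide $\delta_{l-1}$. Then $h\mid\delta_l\mid D$ and $h\nmid g$. By the definition of $g$, there is a vertex $i$ with $h\nmid d_i\alpha_i$.

There is a frequency $(i,n)$ with $h\nmid n$. Otherwise, let $\zeta$ be a primitive $h$-th root of unity. Multiplying all the $\omega_e$ of color $i$ by $\zeta^{d_i}$ multiplies $\phi_i(n)$ by $\zeta^n$, so it would leave $\phi_i$ unchanged. By Fourier inversion it would preserve the multiset of these $\omega_e$. The order of $\zeta^{d_i}$ would then divide $\alpha_i$, which gives $h\mid d_i\alpha_i$.

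For this frequency we have $\delta_l\nmid n$. Since $d_i\mid n$ and $d_i$ belongs to the chain, we also have $d_i\mid\delta_{l-1}$. The Claim shows that $\gamma=\gcd(n,\delta_l)$ lies in $\Gamma$, and hence so does its multiple
\[
\operatorname{lcm}(\gamma,\delta_{l-1})=j\delta_{l-1}.
\]
This number divides $\delta_l$ and is not divisible by $h$. Therefore $p\nmid j$ and $1\leq j<k_l$. By \eqref{eq:active}, the coefficient $a_{l,j}$ is active. As this holds for every prime $p\mid k_l$, we obtain $(*_{l-1})$.

By induction, $(*_s)$ holds. The last step of the induction also supplied a frequency $(i,n)$ with $d_i\mid\delta_s$ and $\delta_{s+1}\nmid n$. The Claim, now with $l=s$, shows that $\Gamma$ contains a divisor of $\delta_s=g$. Thus $g\in\Gamma$, which is the desired contradiction.
\end{proof}

\begin{corollary}\label{cor:pos}
If $J$ is stable under $W$, then
\[
(1-t^g)\,\frac{\Hilb(M^{\sgn})}{\Hilb(R)}\in\NN[t].
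\]
\end{corollary}

\begin{proof}
We may assume $M\neq0$. By Proposition~\ref{prop:CM}, the elements $\varphi_0,\dots,\varphi_\rho$ of Proposition~\ref{prop:hsop} are a system of parameters for a Cohen--Macaulay module, and so form a regular sequence on $M$. They are $W$-invariant, so the displayed expression is the Hilbert series of the finite-dimensional space $\big(M/(\varphi_0,\dots,\varphi_\rho)M\big)^{\sgn}$.
\end{proof}

\subsection{Counting Stable Representations}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We first derive the valued form of Reineke's formula \cite{Re}. Apply Lemma~\ref{lem:poset} to the lattice of subrepresentations of a representation $V$ of dimension $\alpha$. It shows that the sum of $(-1)^{p-1}$ over all flags
\[
0=V^0\subsetneq V^1\subsetneq\dots\subsetneq V^p=V,\qquad\theta(V^u)>0\quad(0<u<p),
\]
equals $1$ if $V$ is stable, and $0$ otherwise.

Fix the dimension vectors $\alpha^u$ of the quotients $V^u/V^{u-1}$. The number of such flags, summed over $V$ with weight $1/|\Aut V|$, is the number of representations preserving a fixed flag of vector spaces, divided by the order of the corresponding parabolic subgroup. With $t=q^{-1}$ and $|\GL_n(\FF_{q^d})|=q^{dn^2}\prod_{j=1}^n(1-t^{jd})$, this ratio is
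\[
\frac{q^{\,m(\alpha,\alpha)-\sum_{u<v}m(\alpha^u,\alpha^v)}}
{q^{\sum_{u<v}\sum_id_i\alpha^u_i\alpha^v_i}\prod_{u,i}|\GL_{\alpha^u_i}(K_i)|}
=t^{\kappa}\,t^{\sum_{u<v}m(\alpha^u,\alpha^v)}\prod_u\sigma_{\alpha^u}(t),
\]
where $\kappa=\sum_id_i\binom{\alpha_i+1}{2}-m(\alpha,\alpha)$. Consequently
\begin{equation}\label{eq:HN}
\frac{n^\theta_\alpha(q)}{q^g-1}=t^\kappa\sum(-1)^{p-1}\,t^{\sum_{u<v}m(\alpha^u,\alpha^v)}\prod_u\sigma_{\alpha^u}(t).
\end{equation}
The sum runs over decompositions $\alpha=\alpha^1+\dots+\alpha^p$ into non-zero vectors whose proper partial sums have $\theta>0$.

Now take the directed case of Section~\ref{sec:cut}, and give $e\in E$ the $\theta$-value of its color. The complex $C_\bullet\otimes_UP$ is then $W$-equivariant. The $W$-orbits of positive partitions correspond to the decompositions in \eqref{eq:HN}. The stabilizer of $\pi$ is the product of the symmetry groups of its blocks, and it fixes $w_\pi$. By \eqref{eq:sigma}, the sum in \eqref{eq:HN} is therefore the graded Euler characteristic of $(C_\bullet\otimes_UP)^{\sgn}$, divided by $\Hilb(R)$. Proposition~\ref{prop:CM} gives
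\[
n^\theta_\alpha(q)=t^{\kappa-g}\,(1-t^g)\,\frac{\Hilb(M^{\sgn})}{\Hilb(R)}.
\]
By Corollary~\ref{cor:pos}, this lies in $\NN[q^{\pm1}]$. It takes integer values at all prime powers, so no negative power of $q$ occurs.
\end{proof}

\section{Positivity for Symmetric Quivers}

\subsection{The DT Series as a Hilbert Series}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We use the undirected case, with the tower attached to $\alpha$. For a non-empty subset $B\subset E$, let $U_B$ and $P_B$ be the rings attached to $B$. Let $J_B\subset U_B$ be generated by all $w(S,B\setminus S)$ with $\emptyset\neq S\subsetneq B$. Since $w(S,B\setminus S)=\pm w(B\setminus S,S)$, this is the cut ideal of $B$ for every admissible choice of $\theta$. It is stable under the symmetry group of $B$. Put $M_B=P_B/J_BP_B$, and write $M_\beta$ for this module when $B$ has $\beta_i$ elements of color $i$. Finally, let
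\[
\nu(\beta)=\tfrac12\Big(\sum_id_i\beta_i-m(\beta,\beta)\Big).
\]
By Corollary~\ref{cor:pos}, it is enough to prove that
\begin{equation}\label{eq:Omega}
\Omega_\beta=t^{\nu(\beta)}\frac{\Hilb(M_\beta^{\sgn})}{\Hilb(R)}\qquad(0<\beta\leq\alpha).
\end{equation}

To a monomial $\mu\in U$ attach the graph on $E$ whose edges are the variables \emph{not} dividing $\mu$. The monomials whose graph has at least $p$ connected components span a $W$-stable ideal $I_p$. We have $I_1=U$ and $I_{N+1}=0$. A block $B$ is connected exactly when the part of $\mu$ in $U_B$ does not lie in $J_B$. Hence
\[
I_p/I_{p+1}=\bigoplus_\pi w_\pi\cdot U\Big/\sum_{B\in\pi}J_BU,
\]
where $\pi$ runs over unordered partitions of $E$ into $p$ blocks. The monomial $w_\pi$ is defined up to sign.

Each summand is resolved by the tensor product of the complexes $C_\bullet$ of its blocks, extended to $U$. By Proposition~\ref{prop:CM}, each $M_B$ is free over $R$, so the K\"unneth formula shows that this resolution stays exact after tensoring with $P$. Thus $P$ has a $W$-stable filtration whose graded pieces are the sums of the modules
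\[
w_\pi\cdot\bigotimes_{B\in\pi}M_B,
\]
with tensor products over $R$.

We now take sign-isotypic parts. Permutations within the blocks fix $w_\pi$. Consider the exchange of two blocks with the same content $\beta$ along a color-preserving bijection. It has sign $(-1)^{\sum_i\beta_i}$, and it multiplies $w_\pi$ by $(-1)^{\sum_i(m_{ii}/d_i)\beta_i^2}$. The product of these signs is $\epsilon(\beta)$. So the orbit of partitions having $n_\beta$ blocks of content $\beta$ contributes
\[
\bigotimes_{\epsilon(\beta)=1}\operatorname{Sym}_R^{n_\beta}(M_\beta^{\sgn})\ \otimes\bigotimes_{\epsilon(\beta)=-1}{\textstyle\bigwedge}_R^{n_\beta}(M_\beta^{\sgn}),
\]
shifted by $\deg w_\pi$. Each $M_\beta^{\sgn}$ is a graded direct summand of a free $R$-module, hence is free. The symmetry of $m$ and the definition \eqref{eq:sigma} give
\[
\nu(\alpha)+\deg w_\pi=\sum_\beta n_\beta\,\nu(\beta),\qquad
t^{\nu(\alpha)}\sigma_\alpha=t^{\chi(\alpha,\alpha)/2}h_\alpha.
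\]
It follows that the series on the right of \eqref{eq:Omega} satisfy the $X^\alpha$-coefficient of \eqref{eq:DT}. The same argument applies to every $\alpha'\leq\alpha$. These equations determine the $\Omega_\beta$ for $\beta\leq\alpha$ recursively, which proves \eqref{eq:Omega}.
\end{proof}

\subsection{Indecomposable Representations}

\begin{proof}[Proof of Theorem~\ref{thm:kac}]
Let $A_\alpha(q)$ be the number in question, and delete the vertices with $\alpha_i=0$. If $\alpha_i=1$ and $m_{ii}=0$, adding the loop $B_{ii}=K_i$ multiplies $A_\alpha$ by $q^{d_i}$. An element of $\NN[q^{\pm1}]$ with integer values at all prime powers lies in $\NN[q]$. So we may assume that $m_{ii}\geq d_i$ for all $i$, and it suffices to show that $A_\alpha\in\NN[q^{\pm1}]$.

Following Hua \cite{Hu}, we compute in two ways the series
\[
H=\sum_V\frac{\#\{\text{nilpotent endomorphisms of }V\}}{|\Aut V|}\,X^{\dim V}.
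\]
For an indecomposable $Y$, let $q_Y$ be the order of the residue field of its endomorphism ring. An endomorphism is nilpotent, or invertible, exactly when it is so modulo the radical. There are $q_Y^{n^2-n}$ nilpotent $n\times n$ matrices over a field of order $q_Y$. The Krull--Schmidt theorem therefore gives
\[
H=\prod_Y\ \sum_{n\geq0}\frac{q_Y^{n^2-n}}{|\GL_n(\FF_{q_Y})|}X^{n\dim Y}.
\]
The degree of the residue field of $Y$ divides each $\dim_{\FF_q}Y_i$, so $q_Y=q$ when $\dim Y=\alpha$. Since $\alpha$ is indivisible, the $X^\alpha$-coefficient of $\log H$ is $A_\alpha/(q-1)$.

Alternatively, fix the Jordan type of the endomorphism, with $\gamma_{i,k}$ blocks of size $k$ on $V_i$. Put
\[
\langle\gamma_i,\gamma_j\rangle=\sum_{k,l}\min(k,l)\gamma_{i,k}\gamma_{j,l}.
\]
The structure maps commuting with the endomorphism form an $\FF_q$-space of dimension $\sum_{i,j}m_{ij}\langle\gamma_i,\gamma_j\rangle$. With $t=q^{-1}$, its centralizer in $\GL(V_i)$ has order $q^{d_i\langle\gamma_i,\gamma_i\rangle}\prod_k\prod_{n=1}^{\gamma_{i,k}}(1-t^{nd_i})$. Hence, in degrees at most $\alpha$,
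\[
H=\sum_\gamma t^{\chi'(\gamma,\gamma)/2}h_\gamma(t)\prod_{i,k}X_i^{k\gamma_{i,k}}.
\]
Here $\chi'$ is the Euler form of the symmetric valued quiver with vertices $(i,k)$ for $1\leq k\leq\alpha_i$, valuations $d_{(i,k)}=d_i$, and
\[
m'_{(i,k),(j,l)}=d_i\delta_{ij}\delta_{kl}+\min(k,l)\,(m_{ij}+m_{ji}-2d_i\delta_{ij}),
\]
where $\delta_{ij}$ and $\delta_{kl}$ are Kronecker symbols. These numbers are divisible by $d_i$ and $d_j$, and they are non-negative because $m_{ii}\geq d_i$.

Suppose that $\sum_kk\gamma_{i,k}=\alpha_i$ for all $i$. Then $\gcd_{i,k}(d_i\gamma_{i,k})=1$, so $\gamma$ is indivisible and nested, with $g(\gamma)=1$. The $\gamma$-coefficient of the logarithm of \eqref{eq:DT} for the new quiver is therefore $\Omega_\gamma$. Comparing the two computations, and summing over all such $\gamma$, we find
\[
A_\alpha(q)=q\sum_\gamma(1-t)\,\Omega_\gamma(t).
\]
Only integral powers of $t$ occur, since $\chi'$ is an even form. Theorem~\ref{thm:sym} now gives $A_\alpha\in\NN[q^{\pm1}]$.
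\end{proof}

\end{document}
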